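\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Martingale for Random Young Diagrams in a Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beltoft, Boutillier and Enriquez proved that a Young diagram in a large rectangle, weighted by the exponential of its area, fluctuates around its limit shape as an Ornstein--Uhlenbeck bridge. We give a short proof. The boundary of the diagram is an explicit function of one martingale, the conditional expectation of its last step. The initial value of this martingale gives the limit shape, and its conditional variance gives the bridge.
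\end{abstract}

\section*{Introduction}

The \emph{Young diagram} of a partition $\pi=(\pi_1\geq\pi_2\geq\cdots)$ is made of columns of $\pi_1,\pi_2,\dots$ unit squares, and its \emph{area} is $|\pi|=\sum_i\pi_i$. It fits in the $a\times b$ box if it has at most $a$ columns, each of height at most $b$. We pick such a diagram with probability proportional to $q^{|\pi|}$, when the box is large and $\log q$ is of order $1/(a+b)$.

Without the box, the limit shape is Vershik's curve \cite{Vershik}. With the box it is an arc of that curve, as observed by Petrov \cite{Petrov}. Beltoft, Boutillier and Enriquez \cite{BBE} proved a limit shape theorem for this model, and showed that the fluctuations, divided by an explicit function, converge to an Ornstein--Uhlenbeck bridge. These two results, Theorems 1 and 2 of \cite{BBE}, are proved again here. We do not discuss the unconfined model.

The earlier approaches to the fluctuations that we know of all go through local asymptotics. The proof in \cite{BBE} combines a $q$-Stirling formula, a saddle-point analysis of the two-point marginals and a long tightness argument. Bufetov and Chen \cite{BC} also expand exact product formulas, to obtain multi-point local limit theorems in the related setting of Mallows permutations. A more probabilistic method views the boundary as a walk with independent tilted steps, conditioned on its endpoint. One proves limit theorems for the free walk, and then carries the marginals and the tightness through the conditioning by means of a local limit theorem. Labb\'e \cite[Theorem 1]{Labbe} treats the square box in this way, and notes that the result in our regime can also be deduced from the work of Dobrushin and Hryniv \cite{DH}. Melczer, Panova and Pemantle \cite{MPP} use a similar tilting to count partitions in a rectangle.

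The proof below requires no local asymptotics and no auxiliary measure, and the partition function is never computed. It rests on one bijection: move the last step of the boundary in front of all the steps not yet revealed. This expresses the height of the boundary through a bounded martingale, and gives the conditional variance of that martingale in closed form. We conclude with the invariance principle for martingales with bounded increments, in a case easy enough to be proved in two paragraphs.

For $q=1$, our martingale is the mean of the balls left in an urn sampled without replacement, a classical tool used for instance by Serfling \cite{Serfling}. The way the weight changes when steps are permuted is the $q$-exchangeability of Gnedin and Olshanski \cite{GO}, and the exponential of the height that appears below is G\"artner's transform \cite{Gartner}. Urns with $q$-deformed drawing rules were considered by Kupershmidt \cite{Kup}, and functional limit theorems for $q$-P\'olya urns were obtained by Cheliotis and Kouloumpou \cite{CK}.

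Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:comb} contains the bijection and the exact formulas it yields. The limit shape is derived in Section~\ref{sec:shape} and the fluctuations in Section~\ref{sec:fluct}. The appendix states and proves the invariance principle.

\section{Presentation of the model}\label{sec:model}

Let $a,b$ be positive integers and $N=a+b$. Turn the box by $45$ degrees, so that its left and right corners are $(0,0)$ and $(N,b-a)$. The boundary of a diagram becomes a path
\[
 X_k=\xi_1+\dots+\xi_k,\qquad 0\leq k\leq N,
\]
with $a$ steps equal to $-1$ and $b$ steps equal to $+1$. We extend $X$ to $[0,N]$ by linear interpolation. Note that $X_N=b-a$ is not random.

Write $q=e^{-2h}$. Adding a square to the diagram raises exactly one $X_k$ by $2$. Hence $2|\pi|$ differs by a constant from $\sum_kX_k=(N+1)X_N-\sum_jj\xi_j$, and the law $\pr=\pr^q_{a,b}$ of the path is
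\begin{equation}\label{eq:weight}
 \pr(\xi_1,\dots,\xi_N)\ \propto\ \exp\Big(h\sum_{j=1}^Nj\,\xi_j\Big).
\end{equation}

The asymptotic regime is that of \cite{BBE}. A real number $c$ is fixed, the box has sides $a_n$ and $b_n$, and
\begin{equation}\label{eq:regime}
 N=a_n+b_n=2n\to\infty,\qquad \rho_n=\frac{a_n}{N}\to\rho\in(0,1),\qquad q=e^{-c/n},
\end{equation}
so that $h=c/N$. We take $c\neq0$, of either sign; the case $c=0$ is covered by Remark~\ref{rem:zero}. Set
\[
 S(t)=\frac{\sinh(ct)}{c},\qquad
 \Phi(t,m)=\frac1c\log\big(\cosh(c(1-t))-m\sinh(c(1-t))\big).
\]
The function $S$ is positive on $(0,1]$. The function $\Phi$ is smooth on the compact set $[0,1]\times[-1,1]$, where the argument of the logarithm is at least $e^{-|c|}$.

\section{Combinatorics of the last step}\label{sec:comb}

In this section the box is fixed and $h=c/N$. Let $\F_k=\sigma(\xi_1,\dots,\xi_k)$ and
\[
 M_k=\E[\xi_N\mid\F_k],\qquad H_k=e^{h(X_k-X_N)}.
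\]
By construction, $(M_k)$ is a martingale with values in $[-1,1]$.

\begin{lem}\label{lem:shift}
For $0\leq k<N$ and $\varepsilon=\pm1$,
\begin{equation}\label{eq:shift}
 \pr(\xi_{k+1}=\varepsilon\mid\F_k)=\frac{e^{-h(N-k)\varepsilon}}{H_k}\cdot\frac{1+\varepsilon M_k}{2}.
\end{equation}
\end{lem}

\begin{proof}
Fix the first $k$ steps. The map
\[
 (\xi_{k+1},\dots,\xi_{N-1},\varepsilon)\longmapsto(\varepsilon,\xi_{k+1},\dots,\xi_{N-1})
\]
is a bijection from the continuations ending with $\varepsilon$ to those beginning with $\varepsilon$. It changes $\sum_jj\xi_j$ by
\[
 (\xi_{k+1}+\dots+\xi_{N-1})-(N-k-1)\varepsilon=X_N-X_k-(N-k)\varepsilon .
\]
It therefore multiplies every weight \eqref{eq:weight} by the same factor $e^{-h(N-k)\varepsilon}/H_k$. Finally, $\pr(\xi_N=\varepsilon\mid\F_k)=(1+\varepsilon M_k)/2$.
\end{proof}

We only need the sum and the product of the two probabilities \eqref{eq:shift}.

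\begin{prop}\label{prop:exact}
For $0\leq k\leq N$,
\begin{equation}\label{eq:height}
 \frac{X_k-X_N}{N}=\Phi\Big(\frac kN,M_k\Big).
\end{equation}
For $0\leq k\leq N-2$, with $\delta_k=S(\frac1N)/S(1-\frac{k+1}N)$,
\begin{equation}\label{eq:var}
 \E\big[(M_{k+1}-M_k)^2\mid\F_k\big]=\delta_k^2\,(1-M_k^2),
 \qquad |M_{k+1}-M_k|\leq2e^{|c|}\delta_k .
\end{equation}
\end{prop}

\begin{proof}
The two probabilities \eqref{eq:shift} add up to $1$, so
\begin{equation}\label{eq:H}
 H_k=\cosh(h(N-k))-M_k\sinh(h(N-k)).
\end{equation}
This also holds for $k=N$, and taking logarithms gives \eqref{eq:height}.

Let $k\leq N-2$. Solve \eqref{eq:H} at time $k+1$ for $M_{k+1}$, and use $H_{k+1}=H_k(\cosh h+\xi_{k+1}\sinh h)$. This shows that $M_{k+1}+\delta_kH_k\xi_{k+1}$ is $\F_k$-measurable, whence
\[
 M_{k+1}-M_k=-\delta_kH_k\big(\xi_{k+1}-\E[\xi_{k+1}\mid\F_k]\big).
\]
The bound in \eqref{eq:var} follows from $H_k\leq e^{|c|}$. The conditional variance of $\xi_{k+1}$ is four times the product of the two probabilities \eqref{eq:shift}, that is $(1-M_k^2)/H_k^2$. This gives the equality in \eqref{eq:var}.
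\end{proof}

\section{Limit shape}\label{sec:shape}

From now on we work in the regime \eqref{eq:regime}. For $\rho,t\in[0,1]$, let
\[
 G_\rho(t)=\frac{\sinh(ct)+e^{c(2\rho-1)}\sinh(c(1-t))}{\sinh c},\qquad
 L_{\rho,c}(t)=1-2\rho+\frac1c\log G_\rho(t).
\]
This is the curve of \cite{BBE}. It is smooth in $(\rho,t)\in[0,1]^2$. We measure the deviation of the boundary from it by
\[
 \tilde X^{(n)}_t=\sqrt n\,\Big(\frac{X_{Nt}}{N}-L_{\rho_n,c}(t)\Big),\qquad t\in[0,1].
\]

The curve is obtained by freezing the martingale at its initial value. Indeed, \eqref{eq:H} at $k=0$ gives
\[
 M_0=\mu_{\rho_n},\qquad\text{where}\quad \mu_\rho=\frac{\cosh c-e^{c(2\rho-1)}}{\sinh c},
\]
and the subtraction formula for $\sinh$ gives
\begin{equation}\label{eq:G}
 \cosh(c(1-t))-\mu_\rho\sinh(c(1-t))=G_\rho(t).
\end{equation}
Thus $L_{\rho_n,c}(t)=X_N/N+\Phi(t,M_0)$. Comparing with \eqref{eq:height}, we get
\begin{equation}\label{eq:dev}
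 \tilde X^{(n)}_t=\sqrt n\,\Big(\Phi\big(\tfrac kN,M_k\big)-\Phi\big(\tfrac kN,M_0\big)\Big)+O(N^{-1/2}),
 \qquad k=\lfloor Nt\rfloor .
\end{equation}
The error comes only from replacing $t$ by $k/N$, and is uniform in $t$ and in the path.

The next lemma controls the martingale away from the right corner. The one after it exchanges the two corners, as is customary for bridges.

\begin{lem}\label{lem:doob}
Fix $T\in(0,1)$. As $n\to\infty$, uniformly in $0\leq k<TN$,
\begin{equation}\label{eq:delta}
 N\delta_k=\frac1{S(1-k/N)}+O\Big(\frac1N\Big).
\end{equation}
Moreover $\E\big[\max_{k\leq TN}(M_k-M_0)^2\big]=O(1/N)$. In particular,
$\eta_n=\max_{k\leq TN}|M_k-\mu_\rho|$ tends to $0$ in $L^2$.
\end{lem}

\begin{proof}
The function $S$ is smooth and bounded away from $0$ on $[\frac{1-T}2,1]$, and $NS(1/N)=1+O(N^{-2})$. This proves \eqref{eq:delta}. By Doob's inequality and \eqref{eq:var}, the expectation is at most $4\sum_{k<TN}\delta_k^2=O(1/N)$. The last claim follows since $M_0=\mu_{\rho_n}\to\mu_\rho$.
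\end{proof}

\begin{lem}\label{lem:mirror}
The process $(\tilde X^{(n)}_{1-t})_{t\in[0,1]}$ for the box $a_n\times b_n$ has the same law as the process $(\tilde X^{(n)}_t)_{t\in[0,1]}$ for the box $b_n\times a_n$.
\end{lem}

\begin{proof}
Replacing $(\xi_j)$ by $(-\xi_{N+1-j})$ exchanges $a_n$ and $b_n$, and changes $\sum_jj\xi_j$ by the constant $-(N+1)X_N$. So the path $(X_{N-k}-X_N)_k$ has law $\pr^q_{b_n,a_n}$. The curve transforms in the same way: from $G_{1-\rho}(t)=e^{c(1-2\rho)}G_\rho(1-t)$ we get $L_{1-\rho,c}(t)=L_{\rho,c}(1-t)-(1-2\rho)$.
\end{proof}

\begin{thm}[{\cite[Theorem 1]{BBE}}]\label{thm:shape}
In the regime \eqref{eq:regime},
\[
 \sup_{t\in[0,1]}\Big|\frac{X_{2nt}}{2n}-L_{\rho,c}(t)\Big|\longrightarrow0\quad\text{in probability.}
\]
\end{thm}

\begin{proof}
Since $\Phi$ is Lipschitz, \eqref{eq:dev} and Lemma~\ref{lem:doob} show that $\sup_{t\leq1/2}|\tilde X^{(n)}_t|$ is bounded in $L^2$. By Lemma~\ref{lem:mirror}, so is $\sup_{t\geq1/2}|\tilde X^{(n)}_t|$. Divide by $\sqrt n$, and use that $L_{\rho_n,c}\to L_{\rho,c}$ uniformly.
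\end{proof}

\section{Fluctuations}\label{sec:fluct}

The \emph{Ornstein--Uhlenbeck bridge} $(Y_t)_{t\in[0,1]}$ is the continuous centered Gaussian process with covariance
\[
 \E[Y_sY_t]=\frac{\sinh(cs)\sinh(c(1-t))}{c\sinh c}=\frac{S(s)S(1-t)}{S(1)},\qquad s\leq t.
\]
On $[0,1)$ it can be written, with a standard Brownian motion $B$, as
\begin{equation}\label{eq:OU}
 Y_t=S(1-t)\,B_{v(t)},\qquad v(t)=\int_0^t\frac{\mathrm du}{S(1-u)^2}=\frac{S(t)}{S(1)S(1-t)}.
\end{equation}
The value of the integral is checked by differentiation, and the covariances then agree.

Write $\mu=\mu_\rho$. Since $(1+\mu)\sinh c=e^{c}(1-e^{-2c(1-\rho)})$ and $(1-\mu)\sinh c=e^{-c}(e^{2c\rho}-1)$, we may define a positive continuous function on $[0,1]$ by
\begin{equation}\label{eq:f}
 f(t)=\frac{\sqrt{1-\mu^2}}{\sqrt2\,G_\rho(t)}
 =\frac1{\sqrt2}\,\frac{\sqrt{(e^{2c\rho}-1)(1-e^{-2c(1-\rho)})}}{\big|\sinh(ct)+e^{c(2\rho-1)}\sinh(c(1-t))\big|}.
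\end{equation}
This is the function $f$ of \cite{BBE}, up to a global sign when $c<0$. The sign plays no role, because $Y$ and $-Y$ have the same law.

\begin{thm}[{\cite[Theorem 2]{BBE}}]\label{thm:fluct}
In the regime \eqref{eq:regime}, the process $(\tilde X^{(n)}_t/f(t))_{t\in[0,1]}$ converges in law to $Y$ in $C[0,1]$, and hence in the Skorokhod space $D[0,1]$. If $\rho_n=\rho+o(n^{-1/2})$, the same holds with $L_{\rho,c}$ in place of $L_{\rho_n,c}$ in the definition of $\tilde X^{(n)}$.
\end{thm}

The second form is the one in \cite{BBE}, whose proof uses the same condition on $\rho_n$. That condition is necessary, since with the centering $L_{\rho,c}$ the value at $t=1$ is $2\sqrt n(\rho-\rho_n)$.

\subsection{Convergence away from the right corner}

\begin{prop}\label{prop:bulk}
For every $T\in(0,1)$, the process $\tilde X^{(n)}$ converges in law to $fY$ in $C[0,T]$.
\end{prop}

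\begin{proof}
Let $W_k=N(M_k-M_0)$, interpolated linearly. By \eqref{eq:var} and \eqref{eq:delta}, the increments $W_{k+1}-W_k$ with $k<TN$ are bounded by a constant for large $n$, and
\[
 \E\big[(W_{k+1}-W_k)^2\mid\F_k\big]=(N\delta_k)^2(1-M_k^2)
 =\frac{1-\mu^2}{S(1-k/N)^2}+O\Big(\eta_n+\frac1N\Big).
\]
As $\E[\eta_n]\to0$, the invariance principle (Proposition~\ref{prop:clt} in the appendix) gives
\[
 \big(N^{-1/2}W_{Nt}\big)_{t\leq T}\ \longrightarrow\ \big(\sqrt{1-\mu^2}\,B_{v(t)}\big)_{t\leq T}
 \quad\text{in law in }C[0,T].
\]

By \eqref{eq:G}, we have $\partial_m\Phi(t,\mu)=-S(1-t)/G_\rho(t)$. Also $\sqrt n\,(M_k-M_0)=W_k/\sqrt{2N}$. Since $\partial_m\Phi$ is Lipschitz, the mean value theorem turns \eqref{eq:dev} into
\[
 \tilde X^{(n)}_t=\Big(-\frac{S(1-t)}{G_\rho(t)}+O\Big(\eta_n+\frac1N\Big)\Big)\frac{W_{Nt}}{\sqrt{2N}}+O(N^{-1/2}),
\]
uniformly in $t\leq T$. By Slutsky's lemma, \eqref{eq:OU} and \eqref{eq:f}, the limit in law is
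\[
 -\frac{\sqrt{1-\mu^2}}{\sqrt2\,G_\rho(t)}\,S(1-t)\,B_{v(t)}=-f(t)Y_t ,
\]
which has the law of $fY$.
\end{proof}

\subsection{Tightness and proof of Theorem~\ref{thm:fluct}}

Apply Proposition~\ref{prop:bulk} with $T=1/2$ to the boxes $a_n\times b_n$ and to the boxes $b_n\times a_n$. By Lemma~\ref{lem:mirror}, the sequence $(\tilde X^{(n)})$ is tight in $C[0,\frac12]$ and in $C[\frac12,1]$, hence in $C[0,1]$. Any limit point is a continuous process having the law of $fY$ on $[0,T]$ for every $T<1$. It therefore has the law of $fY$ on $[0,1]$. Dividing by $f$ proves the first assertion. The second follows because $\sup_t|L_{\rho_n,c}(t)-L_{\rho,c}(t)|=O(|\rho_n-\rho|)$. \qed

\begin{rem}\label{rem:zero}
When $c=0$, the steps are exchangeable and $M_k=(X_N-X_k)/(N-k)$ for $k<N$. Proposition~\ref{prop:exact} then holds with $S(t)=t$ and $\Phi(t,m)=-m(1-t)$. The proofs of both theorems go through with $G_\rho=1$, $\mu_\rho=1-2\rho$, $L_{\rho,0}(t)=(1-2\rho)t$ and $f=\sqrt{2\rho(1-\rho)}$, and $Y$ is the Brownian bridge.
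\end{rem}

\begin{rem}
The covariance of the Ornstein--Uhlenbeck bridge is already present in every finite box. Put $s_j=\sinh(hj)$. By \eqref{eq:var},
\[
 \E[1-M_{k+1}^2]=(1-\delta_k^2)\,\E[1-M_k^2],\qquad 1-\delta_k^2=\frac{s_{N-k}\,s_{N-k-2}}{s_{N-k-1}^2}.
\]
The product telescopes, and yields $\Var M_k=(1-M_0^2)\,s_1s_k/(s_{N-1}s_{N-k})$ for $k<N$. With \eqref{eq:H}, we obtain
\[
 \Cov(H_k,H_l)=(1-M_0^2)\,\frac{s_1}{s_{N-1}}\,\sinh(hk)\sinh(h(N-l)),\qquad 0\leq k\leq l\leq N.
\]
\end{rem}

\section{Appendix: The invariance principle}

The following statement is a special case of the classical martingale invariance principle \cite{Brown,McLeish}. We include the standard argument for completeness.

\begin{prop}\label{prop:clt}
Let $T,K>0$, and let $g:[0,T]\to[0,\infty)$ be continuous. For each $N$ in a sequence tending to infinity, let $(W_k,\F_k)_{0\leq k\leq\lceil TN\rceil}$ be a martingale with $W_0=0$, interpolated linearly. Suppose that its increments $D_k=W_{k+1}-W_k$ satisfy
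\[
 |D_k|\leq K,\qquad \max_{k<TN}\ \E\,\Big|\,\E[D_k^2\mid\F_k]-g(k/N)\Big|\longrightarrow0 .
\]
Then $(N^{-1/2}W_{Nt})_{t\leq T}$ converges in law in $C[0,T]$ to $(B_{V(t)})_{t\leq T}$, where $V(t)=\int_0^tg$.
\end{prop}

\begin{proof}
Fix $j$, and let $U_k=W_k-W_j$ for $k\geq j$. Then $\E[U_k^2]\leq K^2(k-j)$. Expanding $(U_k+D_k)^4$ and using $\E[U_k^3D_k]=0$, we get
\[
 \E[U_{k+1}^4]\leq\E[U_k^4]+8K^2\,\E[U_k^2]+3K^4 ,
\]
so that $\E[U_k^4]\leq4K^4(k-j)^2$. The interpolated processes $Z_t=N^{-1/2}W_{Nt}$ thus satisfy $Z_0=0$ and $\E|Z_t-Z_s|^4\leq C|t-s|^2$, with $C$ independent of $N$. By Kolmogorov's criterion \cite[Theorem 12.3]{Billingsley}, these two properties imply tightness in $C[0,T]$.

For the marginals, take a real step function $\theta=\sum_{r}\lambda_r\mathbf 1_{[0,t_r)}$, put $\theta_k=\theta(k/N)$, and set
\[
 A_k=\exp\sum_{j<k}\Big(\frac{i\theta_jD_j}{\sqrt N}+\frac{\theta_j^2\,g(j/N)}{2N}\Big).
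\]
The $|A_k|$ are bounded by a constant, and Taylor's formula gives
\[
 \E[A_{k+1}-A_k\mid\F_k]=A_k\,\frac{\theta_k^2}{2N}\Big(g(k/N)-\E[D_k^2\mid\F_k]\Big)+O(N^{-3/2}).
\]
The expectation of the right-hand side is $o(1/N)$, uniformly in $k$. Summing over $k$ yields $\E[A_{\lceil TN\rceil}]\to1$, that is,
\[
 \E\exp\Big(i\sum_r\lambda_r\frac{W_{\lceil Nt_r\rceil}}{\sqrt N}\Big)\longrightarrow
 \exp\Big(-\frac12\int_0^T\theta^2g\Big)=\E\exp\Big(i\sum_r\lambda_rB_{V(t_r)}\Big).
\]
Since $|W_{\lceil Nt\rceil}-W_{Nt}|\leq K$, the finite-dimensional marginals converge.
\end{proof}

\end{document}
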